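\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\otimes}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\msp}{\mathfrak{sp}}
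\newcommand{\mso}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\U}{\mathrm U}
\newcommand{\hE}{\widehat E}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Generalized Weyl modules for current superalgebras]
{Generalized Weyl modules for twisted current superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Feigin--Makedonskyi theorem on generalized Weyl modules to all affine Lie superalgebras
without isotropic simple roots, and hence to all affine root systems, reduced or not.
The characters give the nonsymmetric Macdonald--Koornwinder polynomials at $t=0$ and $t=\infty$ for all weights,
with the two remaining Askey--Wilson parameters left free.
We also compute the dimensions of a family of classical Weyl modules for $\osp(m|2n)$ and show that
the decomposition part of the theorem can fail in the presence of an isotropic simple root.
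\end{abstract}

\maketitle

\section*{Introduction}

Fix an affine Cartan matrix with simple roots $\al_i$, $i\in I=\{0,\dots,n\}$. Let $I_{odd}\subset I$ be a subset
such that $(\al_j,\al_i^\vee)$ is even for all $i\in I_{odd}$ and $j\in I$. These data define a
Kac--Moody superalgebra $\fg$ whose odd simple roots are indexed by $I_{odd}$ \cite{Kac}.
Let $W^a$ be its Weyl group and put $R=W^a\{\al_0,\dots,\al_n\}$. The real roots of $\fg$ are the
elements of $R$ and the doubles of the odd elements of $R$. They have multiplicity one, and we fix root vectors $e_\ga$.
For $I_{odd}=\emptyset$ one gets the affine Lie algebras. The other cases account for the nonreduced affine root systems of \cite{M}:
\[
\begin{array}{c|cccc}
\fg & \osp(1|2n)^{(1)} & \msl(1|2n)^{(2)} & \msl(1|2n+1)^{(4)} & \osp(2|2n)^{(2)}\\ \hline
R & A_{2n}^{(2)} & B_n^{(1)} & D_{n+1}^{(2)} & D_{n+1}^{(2)}\\
\text{real roots} & (BC_n,C_n) & (B_n,B_n^\vee) & (C_n^\vee,BC_n) & (C_n^\vee,C_n)
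\end{array}
\]

Every odd simple root contributes an extra parameter to the Macdonald polynomials. To see these parameters
we allow contractions of $\fg$. Fix $J\subset I_{odd}$. For a root $\ga$ and $j\in J$ let $p_j(\ga)\in\{0,1\}$ be the parity of
the coefficient of $\al_j$ in $\ga$. We replace $[\fg_\ga,\fg_{\ga'}]$ by zero whenever $p_j(\ga)=p_j(\ga')=1$ for some $j\in J$.
The result is a Lie superalgebra, still denoted by $\fg$, with an additional $\bZ^J$-grading in which $\fg_\ga$ has degree $(p_j(\ga))_j$.
The choice $J=\emptyset$ leaves $\fg$ unchanged. We write $\fn$ for the sum of the positive root spaces.

Let $0$ be a special vertex, $W=\langle s_1,\dots,s_n\rangle$ and $E=\bigoplus_{i\ne 0}\bR\al_i$.
The radical of the invariant form on $\hE=E\oplus\bR\al_0$ is spanned by a vector $\delta\in\al_0+E$,
and the imaginary roots are proportional to $\delta$. We denote the projection $\hE\to E$ along $\delta$ by $\mu\mapsto\bar\mu$.
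The weight lattice $P$ consists of all $\mu\in E$ such that $(\mu,\al_i^\vee)$ is an integer for every $i\in I$ and is even for $i\in I_{odd}$.
Characters are written in the variables $e^{\mu+k\delta}=x^\mu q^k$ and $a_j$, $j\in J$, where the $a_j$ record the $\bZ^J$-degree.
We put $a_i=1$ for $i\notin J$.

Classical Weyl modules over current algebras were introduced in \cite{CP} and, in the twisted case, in \cite{CFS}.
Their characters are Macdonald polynomials at $t=0$ \cite{S,I,CI}. Feigin and Makedonskyi defined generalized Weyl modules
over $\fn$ for untwisted \cite{FM2} and twisted \cite{FM3} affine Lie algebras. Their main theorem says that the dimension
is constant along $W$-orbits, identifies one of the characters with $E_\la$ at $t=\infty$ for antidominant $\la$,
and decomposes each module into smaller ones. Arbitrary weights were later treated in \cite{FKM,FKMO} for untwisted
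algebras; see \cite{Chi} for related results in type $A_{2n}^{(2)}$.
Weyl modules for superalgebras were defined in \cite{CLS}, and their characters were computed for
$\osp(1|2)$ in \cite{FM1} and for $\msl(1|2)$ in \cite{BCM}. The paper \cite{FM1} asks for the characters
of Weyl modules over affine superalgebras and for their relation to nonsymmetric Macdonald polynomials.

A root $\ga\in R_+$ is called \emph{minimal} if $R_+$ contains no root $c(\ga-b\delta)$ with $b,c>0$.
We put $e_\ga^{[k]}=e_\ga^k$ for even $\ga$. For odd $\ga$ we put $e_\ga^{[2k]}=e_{2\ga}^k$ and $e_\ga^{[2k+1]}=e_{2\ga}^ke_\ga$.

\begin{definition}\label{maindef}
For $y\in\hE$ the generalized Weyl module $W_y$ is the $\fn$-module generated by a vector $v$ of weight $y$ subject to
\begin{gather}
\fg_\ga v=0\quad\text{for all positive roots $\ga$ with } (y,\ga)\ge0;\label{rel1}\\
e_\ga^{[k]}v=0\quad\text{for minimal $\ga$ with $(y,\ga)<0$ and all } k>-(y,\ga^\vee).\label{rel2}
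\end{gather}
\end{definition}

The vector $y$ need not be integral. For a Lie algebra and a weight $y$ these are the modules of \cite{FM2,FM3}
(see Remark \ref{compare}). Nonintegral $y$ play the role of the modules with characteristics from \cite{FM2,FM3,FMO}.

Let $E_\mu(x;q,t,a)$, $\mu\in P$, be the nonsymmetric Macdonald--Koornwinder polynomials (see Subsection \ref{Mac}).

\medskip

\noindent{\bf Theorem A}. All the modules $W_y$ are finite-dimensional. Let $\nu\in P$ and $\la\in E$ be antidominant and let $\sigma\in W$.
\begin{enumerate}
\item $\dim W_{\sigma(\la+\nu)}=\dim W_{\sigma(\la)}\cdot\dim W_\nu$. In particular, $\dim W_{\sigma(\nu)}=\dim W_\nu$.
\item For every $\mu\in P$ and every sufficiently small regular antidominant $\eta\in E$,
\begin{gather*}
E_\mu(x;q,0,a)=x^{-\eta}\ch W_{\mu+\eta},\\
E_\mu(x^{-1};q^{-1},\infty,a^{-1})=x^{\eta}\ch W_{-\mu-\eta}.
\end{gather*}
For antidominant $\mu$ the right hand sides are $\ch W_\mu$ and $\ch W_{-\mu}$.
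\item $W_{\sigma(\la+\nu)}$ has a filtration whose subquotients are, up to shifts of the gradings, modules $W_{\kappa(\nu)}$ with $\kappa\in W$.
They are indexed by alcove paths, and there are $\dim W_{\sigma(\la)}$ of them.
\end{enumerate}

\medskip

Theorem A of \cite{FM3} is the case where $\fg$ is a Lie algebra of dual untwisted type, $\mu$ is antidominant and $\la=-\om_i$.
For Lie algebras our contribution is mainly a uniform proof; the principal new cases are the superalgebras and the free parameters $a_j$.
For $\osp(2|2n)^{(2)}$ with $J=\{0,n\}$ the $E_\mu$ are the nonsymmetric Koornwinder polynomials with base $q^2$ and
Askey--Wilson parameters
\[
(-a_n,\ t_n/a_n,\ -qa_0,\ qt_0/a_0).
\]
At $t=0$ part (2) therefore realizes the whole two-parameter family $(-a_n,0,-qa_0,0)$.
The types $C_n^{(1)}$, $A_{2n}^{(2)}$, $A_{2n}^{(2)\dagger}$ and $D_{n+1}^{(2)}$ correspond to the four points $a_0,a_n\in\{0,1\}$ of this family.

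The proof does not use fusion products, rank two computations or the dimensions of the fundamental modules.
It combines two known ideas. The first is to bound the weights of a module by their length, as in van der Kallen \cite{vdK}.
The second is to apply Joseph's Demazure functors \cite{J} along closed walks, as in Kato \cite{Kat} and \cite{FKM}.
The first idea bounds the characters from above, the second bounds them from below, and we show that the bounds agree.

One would like to have Theorem A for all affine Lie superalgebras. We show in Proposition \ref{counter} that part (3)
already fails for $\osp(2|2)[t]$. The product formula for the dimensions of classical Weyl modules does extend further.

\medskip

\noindent{\bf Theorem B}. Let $m\ge0$ and let $\tau\in O(m)$ have finite order. Let $\la=\sum_{k=1}^n m_k\om_k$ be a dominant
weight of $\msp(2n)$, extended by zero to $\mso(m)$. Then the classical Weyl module of $\osp(m|2n)[t]^\tau$
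with highest weight $\la$ has dimension $\prod_{k=1}^n d_k^{m_k}$, where
\[
\sum_{k\ge0}d_kz^k=\frac{(1-z^2)(1+z)^{2n}}{(1-z)^m}.
\]

\medskip

We do not know whether part (1) of Theorem A has an analogue for all $\sigma$ when isotropic simple roots are present.

Section \ref{Comb} contains the combinatorial material, including a characterization of the specialized Macdonald polynomials.
In Section \ref{GWM} we deduce Theorem A from three properties of Demazure functors.
These are rank one statements, and they are proved in Section \ref{RankOne}. Section \ref{Iso} deals with $\osp(m|2n)$.

\section{Alcove paths and Macdonald polynomials}\label{Comb}

\subsection{Quantum Bruhat graph}
Put $Q=\bigoplus_{i\in I}\bZ\al_i$. We have $W^a=W\ltimes L$, where $L\subset E$ is a lattice acting by
$t_\xi(y)=y-(y,\xi)\delta$. We call $y\in\hE$ \emph{regular} if $\bar y$ lies in an open Weyl chamber.
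A step $y\to s_iy$ is \emph{admissible} if $(y,\al_i)>0$.

\begin{lem}\label{walk}
Let $y$ be regular, let $\xi\in L$ lie in the open chamber of $\bar y$, and let $\sigma\in W$. Then any reduced word
$\sigma t_\xi=s_{i_1}\cdots s_{i_p}$, read from right to left, is a sequence of admissible steps from $y$ to $\sigma(y)-(y,\xi)\delta$.
\end{lem}
\begin{proof}
We need $(y,\be_r)>0$ for the roots $\be_r=s_{i_p}\cdots s_{i_{r+1}}\al_{i_r}$. These are the roots in $R_+$ which $\sigma t_\xi$ makes negative.
Comparing coefficients of $\delta$ gives $(\be_r,\xi)\ge0$, and $\xi$ is regular.
\end{proof}

Each ray $\bR_{>0}\bar\ga$, $\ga\in R$, contains the projection of exactly one minimal root. The simple roots are minimal.
If $\ga$ is minimal and $\bar\ga$ is not parallel to $\bar\al_i$, then $s_i\ga$ is minimal.

For $w\in W^a$ and regular $y$ put
\[
d(w,y)=\sum_{\be\in R_+,\ w\be<0}\sgn(y,\be).
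\]
This is Lusztig's distance between alcoves \cite{Lu}. It depends only on $w$ and the chamber of $\bar y$, and
\begin{equation}\label{cocycle}
d(w'w,y)=d(w',wy)+d(w,y),\qquad d(s_i,y)=\sgn(y,\al_i).
\end{equation}
A minimal root $\ga$ is an \emph{edge} at a chamber $C$ if $(y,\ga)<0$ and $d(s_\ga,y)=-1$ for $y\in C$.
We take this as the definition of the quantum Bruhat graph. A hyperplane of $E$ is \emph{active} for $C$
if it has the form $(\,\cdot\,,\ga^\vee)=-l$, where $\ga$ is an edge at $C$ and $l\in\bZ_{>0}$.

\subsection{Alcove paths}\label{paths}
By an \emph{alcove} we mean a component of the complement in $E$ of the hyperplanes $(\,\cdot\,,\ga^\vee)=l$, $\ga\in R$, $l\in\bZ$.
This arrangement is invariant under $W$ and under translations by $P$. Let $C_-$ be the open antidominant chamber.

Given an antidominant $\la\in E$, choose a small $\eta\in C_-$ such that the segment from $\la+\eta$ to $\eta$
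crosses the hyperplanes one at a time. Denote them by $H_1,\dots,H_p$ in order, and let $r_k\in W$ be the reflection whose mirror is parallel to $H_k$.
An \emph{alcove path} starting at $\sigma\in W$ is a subset $\{k_1<\dots<k_s\}\subset\{1,\dots,p\}$ with the following property:
for each $m\le s$ the hyperplane $\kappa H_{k_m}$ is active for $\kappa C_-$, where $\kappa=\sigma r_{k_1}\cdots r_{k_{m-1}}$.
The \emph{end} of the path is $\sigma r_{k_1}\cdots r_{k_s}$.

\subsection{Demazure operators}
We use finite sums of monomials $e^\mu$, $\mu\in\hE$, with coefficients in $\bZ[a]$. For $N\in\bZ$ define $[N]_i$ by
\[
[0]_i=0,\qquad [N+1]_i-[N]_i=a_i^{N\bmod 2}e^{N\al_i},
\]
and define a linear operator $T_i$ by
\begin{equation}\label{Tdef}
T_ie^\mu=e^{s_i\mu}\,\bigl[\lfloor(\mu,\al_i^\vee)\rfloor+1\bigr]_i .
\end{equation}
Operators of this kind on monomials with real exponents appear in \cite{SSV,St}. Clearly
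\begin{equation}\label{shift}
T_i(e^\zeta e^\mu)=e^{s_i\zeta}T_ie^\mu\quad\text{if }\ \lfloor(\mu+\zeta,\al_i^\vee)\rfloor=\lfloor(\mu,\al_i^\vee)\rfloor .
\end{equation}

We call $\mu$ \emph{$i$-integral} if $(\mu,\al_i^\vee)$ lies in $\bZ$ for $i\notin I_{odd}$, or in $2\bZ$ for $i\in I_{odd}$.
On $i$-integral monomials $T_i$ equals
\[
D_i=1+\frac{1+a_ie^{\al_i}}{1-e^{2\al_i}}(s_i-1).
\]
The operator $D_i$ is a projection onto the $s_i$-invariants and is linear over them.
For a coset of $Q$ in $\hE$ there is a unique number $\theta$ such that $\mu-\theta\al_i/2$ is $i$-integral for all $\mu$ in the coset and
\begin{equation}\label{theta}
\theta\in[0,1)\ \text{ if } i\notin I_{odd},\qquad \theta\in[-1,1)\ \text{ if } i\in I_{odd}.
\end{equation}
For $f$ supported on this coset, \eqref{Tdef} reads
\begin{equation}\label{TviaD}
T_if=\begin{cases}
e^{-\theta\al_i/2}D_i(e^{-\theta\al_i/2}f),&\theta\ge0,\\
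e^{-\theta\al_i/2}(D_i-1)(e^{-\theta\al_i/2}f),&\theta<0.
\end{cases}
\end{equation}

\begin{lem}\label{square}
If $(\mu,\al_i^\vee)\notin\bZ$, then $T_i^2e^\mu=0$.
\end{lem}
\begin{proof}
For $i\notin I_{odd}$ the second application of $T_i$ has parameter $1-\theta$, and $D_ie^{-\al_i/2}D_i=0$ because $D_i$ kills the monomial $e^{-\al_i/2}$.
For $i\in I_{odd}$ it has parameter $-\theta$, and $D_i(D_i-1)=(D_i-1)D_i=0$.
\end{proof}

\subsection{Macdonald--Koornwinder polynomials}\label{Mac}
We recall the standard facts from \cite[Chapters 3--5]{M} and \cite[Section 2]{OS}.
Let $t=(t_i)$ be parameters, equal for conjugate $s_i$. The operators
\[
\bT_i=t_i+\frac{(1+a_ie^{\al_i})(1-t_ia_i^{-1}e^{\al_i})}{1-e^{2\al_i}}(s_i-1)
\]
act on the span of the $x^\nu$, $\nu\in P$. They satisfy the braid relations and $t_i\bT_i^{-1}=\bT_i+1-t_i$.
Let $t_\xi=s_{i_1}\cdots s_{i_p}$ be a reduced word and let $\be_r$ be as in the proof of Lemma \ref{walk}.
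Up to a monomial in the $t_i^{1/2}$, the Cherednik operator attached to $\xi$ is
\begin{equation}\label{Y}
Y=G_1\cdots G_p,\qquad
G_r=\begin{cases}\bT_{i_r},&\bar\be_r>0,\\ t_{i_r}\bT_{i_r}^{-1},&\bar\be_r<0.\end{cases}
\end{equation}
These operators are triangular in the basis $x^\nu$. The diagonal entry of $Y$ at $x^\nu$ is $q^{-(\nu,\xi)}$ times a monomial in $t$.
The polynomial $E_\mu$ is their common eigenvector of the form $x^\mu+\text{lower terms}$. Its exponents lie in $\mu+\bar Q$ and in the convex hull of $W\mu$.

Let $*$ be the involution which inverts $x,q,t,a$. A direct check gives $(\bT_if)^*=\bT_i^{-1}f^*$.

\begin{prop}\label{recognition}
Suppose that for each $y$ with $\bar y$ in an alcove we are given a finite sum $\chi_y$ of monomials
$e^\zeta$ with $\zeta\in y+Q$ and $\|\zeta\|\le\|y\|$, in which $e^y$ is the only term with $\bar\zeta=\bar y$.
Suppose that $\chi_{y+c\delta}=q^c\chi_y$, and that $\chi_{s_iy}=T_i\chi_y$ for all admissible steps.
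Then $E_\mu$ and $E_\mu^*$ are regular at $t=0$, and for small $\eta\in C_-$
\[
E_\mu|_{t=0}=x^{-\eta}\chi_{\mu+\eta},\qquad E_\mu^*|_{t=0}=x^{\eta}\chi_{-\mu-\eta}.
\]
\end{prop}
\begin{proof}
Let $S=\{\nu\in\mu+\bar Q:\|\nu\|\le\|\mu\|\}$. The span of the $x^\nu$, $\nu\in S$, is stable under all $\bT_i$, and we restrict $Y$ to it.
Choose $\xi\in L$ in the open chamber of $\mu+\eta$ so that the numbers $(\nu,\xi)$, $\nu\in S$, are distinct.
The operator $G_r$ is polynomial in $t$. At $t=0$ it becomes $D_{i_r}-1$ if $(\eta,\be_r)<0$ and $D_{i_r}$ if $(\eta,\be_r)>0$.
On the other hand, for $i$-integral $\nu$ and small $\zeta$ formula \eqref{Tdef} gives
\begin{equation}\label{smallshift}
T_i(e^\zeta e^\nu)=\begin{cases}e^{s_i\zeta}D_ie^\nu,&(\zeta,\al_i)>0,\\ e^{s_i\zeta}(D_i-1)e^\nu,&(\zeta,\al_i)<0.\end{cases}
\end{equation}
Lemma \ref{walk} now shows that $f=x^{-\eta}\chi_{\mu+\eta}$ satisfies $Y|_{t=0}f=q^{-(\mu,\xi)}f$.

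The diagonal entry of $Y|_{t=0}$ at $x^\nu$ is $0$ or $q^{-(\nu,\xi)}$. Hence the entry at $x^\mu$ equals $q^{-(\mu,\xi)}$ and differs from all the others.
Solving the triangular system for $E_\mu$, we see that $E_\mu$ is regular at $t=0$ and that its value there spans this eigenspace.
The coefficient of $x^\mu$ in $f$ is $1$, so $f=E_\mu|_{t=0}$.

The operator $Y'=G_p\cdots G_1$ is the inverse of $*Y*$. It is therefore triangular on the $x^{-\nu}$, $\nu\in S$, with the same diagonal entries as $Y$, and
$E_\mu^*$ is its eigenvector. Apply Lemma \ref{walk} to $-\mu-\eta$ and the word $t_{-\xi}=s_{i_p}\cdots s_{i_1}$.
The roots of this word are $-t_\xi\be_r$, and $(-\eta,-t_\xi\be_r)=(\eta,\be_r)$. So $x^\eta\chi_{-\mu-\eta}$ is an eigenvector of $Y'|_{t=0}$
with eigenvalue $q^{-(\mu,\xi)}$, and we conclude as before.
\end{proof}

\section{Generalized Weyl modules}\label{GWM}

\subsection{Definitions and basic properties}
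All modules are graded by a coset of $Q$ in $\hE$ and by $\bZ^J$. We write $M\simeq M'$ if two $\fn$-modules are isomorphic up to a shift of the gradings.
Inequalities between characters are coefficientwise.

\begin{rem}\label{compare}
In \cite{FM2,FM3} relation \eqref{rel1} is written only for the imaginary and the minimal roots. Outside type $A_{2n}^{(2)}$
the other cases follow by commuting with the imaginary root spaces. In type $A_{2n}^{(2)}$ we impose all of them, as in \cite[Section 3.1]{FM3}.
\end{rem}

Let $Z_y$ be the cyclic module defined by \eqref{rel1} alone. By the PBW theorem it is freely generated over the subalgebra
$\bigoplus_{\ga>0,\,(y,\ga)<0}\fg_\ga$. In particular $\bC v$ is the sum of all its weight spaces with weights in $y+\bR\delta$.

\begin{definition}
The module $B_y$ is the quotient of $Z_y$ by the submodule generated by the vectors of weights $\mu$ with $\|\mu\|>\|y\|$.
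The module $B_y^\circ$ is the quotient of $Z_y$ by the submodule generated by the vectors of weights $\mu\ne y$ with $\|\mu\|\ge\|y\|$.
\end{definition}

Relations \eqref{rel2} hold in $B_y$, so $B_y$ is a quotient of $W_y$.
For $0\ne\be\in\bar Q$ consider the \emph{wall}
\[
H_\be=\{y:\ \|y+\be\|=\|y\|\}=\{y:\ 2(y,\be)+\|\be\|^2=0\}.
\]
The walls are distinct and form a locally finite $W^a$-invariant arrangement. If $\ga\in R$ and $(y,\ga^\vee)=-l$ is a nonzero integer,
then $y\in H_{l\bar\ga}$. A regular point is \emph{generic} if it lies on no wall, and it is a \emph{wall point} if it lies on exactly one.
Put
\[
N(y)=\#\{\be\in\bar Q:\ \|y+\be\|\le\|y\|\}.
\]
Both $N(y)$ and the module $B_y$, up to a shift, are constant on each component of the set of generic points.
For regular $z$ and small $\ve>0$ we have
\begin{equation}\label{inout}
B_z\simeq B_{(1+\ve)z},\qquad B_z^\circ\simeq B_{(1-\ve)z}.
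\end{equation}

\subsection{Demazure functors}
Fix $i\in I$. Let $\tilde s_i$ be the automorphism of $\fg$ which lifts $s_i$ by means of the $\msl_2$-triple of $\al_i$, or of $2\al_i$ if $\al_i$ is odd.
We consider $\fn$-modules $M$ such that $\bigoplus_kM_{\mu+k\al_i}$ is finite-dimensional for each $\mu$. The modules $B_y$ are of this kind.
Let $(\ch M)_+$ be the part of $\ch M$ formed by the weights $\mu$ with $(\mu,\al_i)\ge0$.

\begin{prop}\label{functor}
There exist a right exact functor $F_i$ on such modules and a natural linear map $\psi:M\to F_iM$.
The map $\psi$ sends weight $\mu$ to weight $s_i\mu$, preserves the $\bZ^J$-degree, and satisfies $\psi(gm)=\tilde s_i(g)\psi(m)$
for $g\in\fg_\ga$, $\ga>0$, $\ga\notin\bZ\al_i$. They have the following properties.
\begin{enumerate}
\item[(a)] $T_i\ch M\le\ch F_iM\le T_i(\ch M)_+$.
\item[(b)] Suppose that all weights of $M$ have length at most $\|\mu\|$ and that $(\mu,\al_i^\vee)\notin\bZ$. Then $\psi$ maps $M_\mu$ onto $(F_iM)_{s_i\mu}$.
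\item[(c)] If $(y,\al_i)>0$, then $F_iB_y=B_{s_iy}$, with cyclic vector $\psi(v)$.
\end{enumerate}
\end{prop}

The proof is given in Section \ref{RankOne}. We use (a) together with the following remark.

\begin{rem}\label{segment}
If $(\mu,\al_i)\ge0$, the exponents of $T_ie^\mu$ lie on the segment $[s_i\mu,\mu]$.
They are strictly shorter than $\mu$, except for $s_i\mu$ and, when $(\mu,\al_i^\vee)\in\bZ$, for $\mu$ itself.
\end{rem}

\subsection{The decomposition procedure}

\begin{thm}\label{step}
$(a)$ If $y$ is generic, then $B_y$ is finite-dimensional, and $\ch B_{s_iy}=T_i\ch B_y$ whenever $(y,\al_i)>0$.

$(b)$ Let $z$ be a wall point. If its wall is not active for the chamber of $\bar z$, then $B_z=B_z^\circ$.
If the wall is $(\,\cdot\,,\ga^\vee)=-l$ with $\ga$ an edge and $l\in\bZ_{>0}$, then there is an exact sequence
\[
0\to B^\circ_{s_\ga z}\to B_z\to B_z^\circ\to0,
\]
where the first map sends the cyclic vector to $e_\ga^{[l]}v$.
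\end{thm}
\begin{proof}
We prove $(a)$ by induction on $N(y)$. If $N(y)=1$, then $B_y$ and $B_{s_iy}$ are one-dimensional. In this case $(y,\al_i)>0$ implies
$0<(y,\al_i^\vee)<1$, so $T_ie^y=e^{s_iy}$.

Let $N(y)>1$. After moving $y$ in its component we may assume that $y=(1+\ve)z$ for a wall point $z$.
By \eqref{inout} and \eqref{shift} it suffices to prove the assertions of $(a)$ for all wall points $z$ with $N(z)=N(y)$.
Let $z\in H_\be$ and $z'=z+\be$. Modulo $\delta$, the points $z$ and $z'$ are the only points of $z+Q$ of length $\|z\|$.
If $(z',\ga)=0$ for some $\ga\in R$, then $(z,\ga^\vee)$ is a nonzero integer. This forces $\bar z'=\overline{s_\ga z}$, a contradiction.
So $z'$ is regular and is a wall point as well.

\smallskip
\emph{Step 1: the induction hypothesis.} Let $u=z$ or $u\in z'+\bR\delta$, and put $r=(u,\al_i^\vee)$. The point $(1-\ve)u$ is generic and has
a smaller value of $N$. Hence $B_u^\circ$ is finite-dimensional and
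\begin{equation}\label{inner}
T_i\ch B_u^\circ=\begin{cases}
0,&r<0,\\
\ch B^\circ_{s_iu},&r>0,\ r\notin\bZ,\\
\ch B^\circ_{s_iu}+a_i^{r\bmod2}\ch B_u^\circ,&r\in\bZ_{>0}.
\end{cases}
\end{equation}
Indeed, in the first two cases $\lfloor r\rfloor=\lfloor(1-\ve)r\rfloor$, so \eqref{shift} applies.
In the first case $\ch B_{(1-\ve)u}=T_i\ch B_{(1-\ve)s_iu}$, and we use Lemma \ref{square}.
In the third case the two integer parts differ by one, and \eqref{Tdef} acquires one more term.

\smallskip
\emph{Step 2: an upper bound.} Let $X_z\subset B_z$ be the sum of the weight spaces with weights in $z'+\bZ\delta$.
It generates the kernel of $B_z\to B_z^\circ$. Choose a homogeneous basis $b_1,b_2,\dots$ of $X_z$, ordered by
nondecreasing coefficient of $\delta$. Let $b_m$ have weight $u_m$ and $\bZ^J$-degree $c_m$, and let $K_m$ be generated by $b_m,b_{m+1},\dots$.
The module $K_m/K_{m+1}$ is generated by $b_m$, and all its other weights are strictly shorter than $u_m$.
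So it is a quotient of $B^\circ_{u_m}$. Since $\bigcap K_m=0$, we get
\begin{equation}\label{upper}
\ch B_z\le\Sigma_z:=\ch B_z^\circ+\sum_m a^{c_m}\ch B^\circ_{u_m}.
\end{equation}
We call $z$ \emph{tight} if $\dim X_z<\infty$ and \eqref{upper} is an equality.

\smallskip
\emph{Step 3: admissible steps.} Let $l=(z,\al_i^\vee)>0$, so that $B_{s_iz}=F_iB_z$. There are three types of steps.

Type I: $l\notin\bZ$ and $(z',\al_i)<0$. Proposition \ref{functor}(a) and Remark \ref{segment} give $X_{s_iz}=0$.
Thus $s_iz$ is tight, and $\Sigma_{s_iz}=T_i\Sigma_z$ by \eqref{inner}.

Type II: $l\notin\bZ$ and $(z',\al_i)>0$. By Proposition \ref{functor}(b) the map $\psi:X_z\to X_{s_iz}$ is onto.
Hence $\Sigma_{s_iz}\le T_i\Sigma_z$ by \eqref{inner}. If $z$ is tight, then
\[
T_i\Sigma_z=T_i\ch B_z\le\ch B_{s_iz}\le\Sigma_{s_iz}\le T_i\Sigma_z .
\]
In this case $s_iz$ is tight and $\psi:X_z\to X_{s_iz}$ is bijective.

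Type III: $l\in\bZ$. Then $\be=-l\bar\al_i$ and $(z',\al_i)<0$. By Proposition \ref{functor}(a) and Remark \ref{segment} the only possible weight
of $X_{s_iz}$ is $z=s_iz+l\al_i$. So $X_{s_iz}$ is spanned by $e_{\al_i}^{[l]}v$. Since $F_iB_z$ surjects onto $F_iB_z^\circ$, we have
\[
T_i\ch B_z^\circ\le\ch B_{s_iz}\le\Sigma_{s_iz}\le\ch B^\circ_{s_iz}+a_i^{l\bmod2}\ch B_z^\circ=T_i\ch B_z^\circ .
\]
Thus $s_iz$ is tight, $\dim X_{s_iz}=1$, and $\Sigma_{s_iz}=T_i\Sigma_z$ by \eqref{inner}.

In all three cases, if $z$ is tight, then $s_iz$ is tight and $\ch B_{s_iz}=T_i\ch B_z$.

\smallskip
\emph{Step 4: every $z$ is tight.} Since $(z,\be)<0$, there is a $\xi\in L$ in the open chamber of $\bar z$ with $(\xi,\be)<0$.
Lemma \ref{walk} gives an admissible walk from $z+(z,\xi)\delta$ to $z$. If it contains a step of type I or III, then all later points are tight,
and so is $z$. Otherwise we compose the maps $\psi$ and identify the modules at the two ends by a shift.
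We get a surjection $X_z\to X_z$ which raises the coefficient of $\delta$ by $-(\xi,\be)>0$.
These coefficients are bounded below, so $X_z=0$ and $z$ is tight. This proves $(a)$, and shows that all wall points are tight.

\smallskip
\emph{Step 5: proof of $(b)$.} If $\be$ is not parallel to the projection of a root, the walk of Step 4 has no step of type III. Then $X_z=0$ by Steps 3 and 4.

Otherwise the walk contains a step whose $\bar\al_j$ is orthogonal to the current wall. Indeed, $t_\xi$ makes the minimal root in the direction $-\be$ negative.
Let $z_0\to z_1=s_jz_0$ be the last such step, and let $w$ be the product of the $p$ later steps, so that $z=wz_1$. The later steps have type I or II.
The root $\ga=w\al_j$ is the unique minimal root with $\bar\ga$ parallel to $\be$ and $(z,\ga)<0$.

Put $l=-(z,\ga^\vee)$. If $l\notin\bZ$, the step $z_0\to z_1$ has type I. Then $X_z=0$ and the wall is not active.
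Let $l\in\bZ$, and let $k$ be the number of later steps of type I. By Step 3, $X_z=0$ if $k>0$, and $X_z$ is the line spanned by $e_\ga^{[l]}v$ if $k=0$.
Applying \eqref{cocycle} to $s_\ga=ws_jw^{-1}$ we find
\[
d(s_\ga,z)=d(w^{-1},z)+d(s_j,z_1)+d(w,s_jz_1)=-p-1+(p-2k).
\]
So $k=0$ if and only if $\ga$ is an edge. In that case the surjection from $B^\circ_{s_\ga z}$ onto the kernel of $B_z\to B_z^\circ$ is bijective, because $z$ is tight.
\end{proof}

\begin{cor}\label{presentation}
For generic $y$ one has $W_y=B_y$. For arbitrary $y$ one has $W_y\simeq W_{y+\eta}$, where $\eta$ is a small vector
in an open chamber whose closure contains $\bar y$.
\end{cor}
\begin{proof}
By definition $W_y$ does not change, up to a shift, while $\bar y$ stays in an alcove. So for the first claim we may assume
that the ray $\{cy:c\ge1\}$ meets the walls one at a time. We view all $B_{cy}$ as quotients of $Z_y$.
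By Theorem \ref{step}$(b)$, the kernel of $B_{cy}\to B_y$ is generated by vectors $e_\ga^{[l]}v$ with $\ga$ minimal and $l>-(y,\ga^\vee)>0$.
These vanish in $W_y$. Every weight $y+\be\ne y$ of $Z_y$ has $(y,\be)<0$, so $\|cy+\be\|<\|cy\|$ for large $c$.
Hence $Z_y\to B_{cy}$ is injective up to any given height once $c$ is large. It follows that the kernel of $Z_y\to B_y$ vanishes in $W_y$.

For the second claim we may take $y+\eta$ generic. The relations of $W_y$ and $W_{y+\eta}$ agree for the imaginary roots and for the roots with $(y,\ga)\ne0$.
If $\ga$ is real and $(y,\ga)=0$, then $\fg_\ga v=0$ in $W_y$ by definition. The same holds in $W_{y+\eta}=B_{y+\eta}$, since $\|y+\eta+\ga\|>\|y+\eta\|$.
\end{proof}

\begin{cor}\label{crossing}
Let $y,y'\in E$ lie in adjacent alcoves of a chamber $C$. Let $H$ be the hyperplane between them, with $y'$ on the side of the origin.
If $H$ is not active for $C$, then $W_y\simeq W_{y'}$. If it is active, there is an exact sequence, up to shifts,
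\[
0\to W_{r(y')}\to W_y\to W_{y'}\to0,
\]
where $r\in W$ is the reflection whose mirror is parallel to $H$.
\end{cor}
\begin{proof}
Apply Theorem \ref{step}$(b)$ and \eqref{inout} to a wall point on the common facet.
\end{proof}

\begin{proof}[Proof of Theorem A]
The modules are finite-dimensional by Theorem \ref{step} and Corollary \ref{presentation}. By the same results and \eqref{shift},
the characters $\chi_y=\ch W_y$ satisfy the assumptions of Proposition \ref{recognition}. This gives (2).

We prove (3) in the notation of Subsection \ref{paths}. The segment from $\la+\nu+\eta$ to $\nu+\eta$ lies in $C_-$
and crosses the hyperplanes $H_k+\nu$ towards the origin. Since $\nu\in P$, the hyperplane $\kappa(H_k+\nu)$ is active for $\kappa C_-$
if and only if $\kappa H_k$ is. Apply Corollary \ref{crossing} for $k=1,\dots,p$, each time to all the subquotients obtained so far.
This filters $W_{\sigma(\la+\nu)}\simeq W_{\sigma(\la+\nu+\eta)}$, with one subquotient $W_{\kappa(\nu+\eta)}\simeq W_{\kappa(\nu)}$
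for each alcove path which starts at $\sigma$ and ends at $\kappa$. The paths do not depend on $\nu$, and $W_0=\bC$. So their number is $\dim W_{\sigma(\la)}$.

For (1) it remains to show that $f_\kappa=\ch W_{\kappa(\nu)}|_{q=1}$ does not depend on $\kappa$.
By \eqref{smallshift}, an admissible step $s_i$ from $\kappa(\nu+\eta)$ acts on these functions by $D_i|_{q=1}$.
For $i\ne0$ the step $s_i(\nu+\eta)\to\nu+\eta$ is admissible. So $f_{\rm id}$ lies in the image of $D_i$, and hence it is $W$-invariant.
At $q=1$ the element $s_0$ acts as a reflection from $W$. Thus all the $D_i|_{q=1}$, $i\in I$, fix $f_{\rm id}$. Lemma \ref{walk} now gives $f_\kappa=f_{\rm id}$.
\end{proof}

\subsection{Classical Weyl modules}
The twisted current superalgebra $\fg_{\ge0}$ is spanned by $\fn$, the coroots $\al_i^\vee$ with $i\ne0$, and the negative root spaces with roots in $E$.
Let $\nu\in P$ be antidominant. Consider the universal $\fg_{\ge0}$-module $Z$ generated by a vector of weight $\nu$ which is killed by all
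root spaces with $\bar\ga$ negative or zero. The \emph{classical Weyl module} with lowest weight $\nu$ is the largest quotient of $Z$
on which the $\msl_2$-triples of the vertices $1,\dots,n$ act locally finitely.

\begin{prop}\label{classical}
The restriction of the classical Weyl module to $\fn$ is $W_\nu$.
\end{prop}
\begin{proof}
As an $\fn$-module $Z\simeq Z_{\nu+\eta}$, where $\eta\in C_-$ is small and $\nu+\eta$ is generic. For $i\ne0$ we have $W_\nu\simeq F_iB_{s_i(\nu+\eta)}$, with $\theta>0$ in \eqref{theta}.
By the construction in Section \ref{RankOne} this is a module over the minimal parabolic subalgebra $\fp_i$, locally finite over its $\msl_2$.
The vector $v$ is killed by $\fg_{-\al_i}\oplus\fg_{-2\al_i}$ and has $\al_i^\vee$-eigenvalue $(\nu,\al_i^\vee)$. So $Z\to W_\nu$ is $\fp_i$-linear.
The $\fp_i$, $i\ne 0$, generate $\fg_{\ge0}$, and therefore $W_\nu$ is a locally finite quotient of $Z$.
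Conversely, the weights of a locally finite quotient are $W$-invariant, so they project to the convex hull of $W\nu$.
This implies \eqref{rel1} and \eqref{rel2}.
\end{proof}

For the four series of superalgebras $P=\bZ^n$ has the basis $\om_k=\epsilon_1+\dots+\epsilon_k$.

\begin{cor}
Let $\nu=-\sum m_k\om_k$ be antidominant. Then $\dim W_{\sigma(\nu)}=\prod d_k^{m_k}$ for all $\sigma\in W$, where
\begin{itemize}
\item $d_k=\binom{2n+1}{k}$ for $\osp(1|2n)^{(1)}$;
\item $d_k=\sum_{j\le k}\binom{2n+1}{j}$ for $\osp(2|2n)^{(2)}$ and $\msl(1|2n+1)^{(4)}$;
\item $d_k=\sum_{j\le k}\binom{2n}{j}$, $k<n$, and $d_n=4^n$ for $\msl(1|2n)^{(2)}$.
\end{itemize}
\end{cor}
\begin{proof}
The alcove paths depend only on $R$. So the dimensions are the same as for the Lie algebras $A_{2n}^{(2)}$, $D_{n+1}^{(2)}$ and $B_n^{(1)}$,
where they are known \cite{FM3,FK,N,C}.
\end{proof}

It is noted in \cite{FM3} that in type $A_{2n}^{(2)}$ the dimension depends on $\sigma$ for the spin weights of $B_n$. Theorem A determines this dependence.

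\begin{cor}
Let $\fg$ be the Lie algebra $A_{2n}^{(2)}$ with finite part $B_n$, let $\om$ be the spin weight, and let $\nu\in P$ be antidominant.
Then $\dim W_{\sigma(\nu-\om)}/\dim W_\nu$ is the dimension of the Demazure submodule of the spin representation with extremal weight $-\sigma(\om)$.
\end{cor}
\begin{proof}
The ratio equals $\dim W_{-\sigma(\om)}$. All the $e_{\al_i}$ kill the generator of $W_\om$, so $\ch W_\om=x^\om$.
Now apply admissible steps with $i\ne0$ and use the Demazure character formula.
\end{proof}

\section{Rank one cases}\label{RankOne}

In this section we prove Proposition \ref{functor}. Put $\al=\al_i$, $\fb=\fg_\al\oplus\fg_{2\al}$ and $\fb^-=\fg_{-\al}\oplus\fg_{-2\al}$.
The algebra $\fl=\fb^-\oplus\bC\al^\vee\oplus\fb$ is $\msl_2$ for $i\notin I_{odd}$, is $\osp(1|2)$ for $i\in I_{odd}\setminus J$,
and is $\msl_2\ltimes\bC^{0|2}$ for $i\in J$. In each case its even part $\fs$ is $\msl_2$, and the elements $e_\al^{[k]}$ form a basis of $\U(\fb)$.
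Let $\fu$ be the sum of the remaining positive root spaces and put $\fp=\fp_i=\fl\ltimes\fu$. The adjoint action of $\fs$ is locally finite.

\subsection{Construction of the functors}
Let $M$ have $i$-integral weights, and let $\al^\vee$ act on it according to the weights. Put
\[
\mathrm{Ind}\,M=\U(\fp)\T_{\U(\fn\oplus\bC\al^\vee)}M=\U(\fb^-)\T M.
\]
On each line $\mu+\bR\al$ this is an $\fs$-module of finite length. So it has a largest $\fs$-locally finite quotient $DM$.
The kernel is $\fp$-stable. Indeed, for a finite-dimensional $\fs$-submodule $X\subset\fp$ the action gives an
$\fs$-map $\mathrm{Ind}\,M\to X^*\T DM$, whose target is locally finite.
The functor $D$ is right exact, and the $\fl$-module $DM$ depends only on the graded $\fb$-module $M$.
The usual lift $\tilde s$ of the reflection acts on $DM$, compatibly with $\tilde s_i$.

For general $M$ take $\theta$ as in \eqref{theta}, and denote the shift of all weights by $-\theta\al/2$ by a prime. Following \eqref{TviaD} we put
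\[
F_iM=\begin{cases}(DM')',&\theta\ge0,\\ \bigl(\mathrm{coker}(M'\to DM')\bigr)',&\theta<0.\end{cases}
\]
We define $\psi(m)$ as the image of $\tilde s(1\T m)$. The general properties listed in Proposition \ref{functor} are clear.

\subsection{Characters}
Let $M$ be $i$-integral. We may assume that its weights lie on one line.

Suppose first that $\fl=\msl_2$. By the Jordan normal form, $M$ is a direct sum of $\fb$-modules $V\T\bC_\mu$ with $V$ an irreducible $\fs$-module.
Moreover $D(V\T\bC_\mu)=V\T D\bC_\mu$. If $(\mu,\al^\vee)\ge-1$, then $\ch D\bC_\mu=D_ie^\mu$. Otherwise $D\bC_\mu=0$ and $D_ie^\mu\le0$. Hence
\begin{equation}\label{euler}
\ch DM\ge D_i\ch M.
\end{equation}

Suppose now that $\al$ is odd. As an $\fs$-module, $\mathrm{Ind}\,M$ is induced from the $e_{2\al}$-stable subspace $M\oplus e_{-\al}M$, whose character is
$(1+a_ie^{-\al})\ch M$. The Demazure operator of $\fs$ sends $(1+a_ie^{-\al})f$ to
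\[
\frac{(1+a_ie^\al)s_if-(e^{2\al}+a_ie^\al)f}{1-e^{2\al}}=D_if .
\]
So \eqref{euler} follows from the even case. For $M=\bC_\mu$ and $r=(\mu,\al^\vee)$ the subspace above has $\fs$-weights $r/2$ and $r/2-1$.
By right exactness $D\bC_\mu=0$ for $r<0$, and $\ch D\bC_\mu\le D_ie^\mu$ for $r\ge0$.

For arbitrary weights, \eqref{euler} and \eqref{TviaD} give $\ch F_iM\ge T_i\ch M$. The computations for one-dimensional modules give
\[
\ch F_i\bC_\mu=T_ie^\mu\ \text{ if } (\mu,\al)\ge0,\qquad F_i\bC_\mu=0\ \text{ if } (\mu,\al)<0.
\]
In addition, $\psi(\bC_\mu)$ is the weight space of $F_i\bC_\mu$ of weight $s_i\mu$. So by Remark \ref{segment} the upper bound in (a) and property (b)
hold for one-dimensional $\fb$-modules. Both pass to extensions, since $F_i$ is right exact and $\psi$ is natural. This proves (a) and (b).

\subsection{The modules $B_y$}
We prove (c). Let $r=(y,\al^\vee)>0$ and $u=\psi(v)$. We call a weight vector \emph{long} if its weight is longer than $y$.

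The vector $v$ is killed by $\fb$. Hence $\tilde sv$ is killed by $\fb^-$, and $u$ generates $F_iB_y$ over $\fn$.
The imaginary root spaces are preserved by $\tilde s_i$, so they kill $u$. By (a) and Remark \ref{segment} the module $F_iB_y$ has no nonzero long vectors.
Therefore $B_{s_iy}$ surjects onto $F_iB_y$. It remains to construct a map in the opposite direction which preserves the cyclic vectors.

Put $M=\U(\fn)\T_{\U(\fb)}\bC_y=\U(\fu)\T\bC_y$. Let $M_1$ be the quotient of $M$ by the submodule generated by the long vectors.
Then $B_y$ is the quotient of $M_1$ by the submodule generated by the vectors $hv$, where $h$ runs over the imaginary root vectors in $\fn$.
Since $\U(\fu)$ is locally finite over $\fs$, we have $F_iM=\U(\fn)\T_{\U(\fb)}F_i\bC_y$. So $F_iM$ is defined by the relations
$e_\al^{[k]}u=0$, $k>r$. These hold in $B_{s_iy}$, and we get a surjection $\pi:F_iM\to B_{s_iy}$.

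We claim that $\pi$ factors through $F_iM_1$. Let $m\in M$ be long, and let $c+\theta$ be the pairing of its weight with $\al^\vee$.
In $DM'$ the vector $m$ has $\al^\vee$-eigenvalue $c$. Put $m_0=m$ if $c\le0$ and $m_0=\tilde sm$ if $c>0$. Then
\[
\U(\fp)m=\U(\fp)m_0=\U(\fn)\U(\fb^-)m_0 .
\]
A weight vector in $\U(\fb^-)m_0$ has eigenvalue $c_1\le-|c|$. Its weight in $F_iM$ has pairing $c_1-\theta$ with $\al^\vee$,
and has the same component orthogonal to $\al$ as the weight of $m$. There are three cases.
\begin{itemize}
\item If $\theta\ge0$, then $|c_1-\theta|\ge|c|+\theta\ge|c+\theta|$.
\item If $\theta<0$ and $c>0$, then $c\ge2$ and $|c_1-\theta|\ge c+\theta=|c+\theta|$.
\item If $\theta<0$ and $c\le0$, then $m_0$ vanishes in the cokernel $F_iM$. The other vectors have $c_1\le c-2$.
Since $\theta\ge-1$, they satisfy $|c_1-\theta|\ge|c|+2+\theta\ge|c+\theta|$.
\end{itemize}
Thus the image of $\U(\fp)m$ in $F_iM$ is generated over $\fn$ by long vectors, and $\pi$ kills it. This proves the claim.

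Finally, the vector $hv\in M_1$ is killed by $\fb$, because $\fb hv$ is spanned by long vectors. Hence $\U(\fp)hv=\U(\fn)\tilde s(hv)$.
The image of $\tilde s(hv)$ in $B_{s_iy}$ is $\tilde s_i(h)u=0$. So $\pi$ factors through $F_iB_y$, and Proposition \ref{functor} is proved. \qed

\section{Orthosymplectic current algebras}\label{Iso}

Let $V$ be an even symplectic space with a basis $x_{\pm1},\dots,x_{\pm n}$ of weights $\pm\epsilon_i$, and let $V_+$ be the span of $x_1,\dots,x_n$.
Let $U$ be an odd space of dimension $m$ with a nondegenerate symmetric form. The algebra
$\fa=\osp(m|2n)=\msp(V)\oplus\mso(U)\oplus(V\T U)$ acts on $V\oplus U$.
If $\tau\in O(U)$ has order $N$, then $\fa[t]^\tau$ contains $\msp(V)[u]$ with $u=t^N$. Its odd part is isomorphic to $V[u]\T U$ as an $\msp(V)[u]$-module.

Let $W(\la)$ be the classical Weyl module of $\msp(V)[u]$ with highest weight $\la=\sum m_k\om_k$.
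The module $W_\fa(\la)$ of Theorem B is generated by a vector $v$ which satisfies the relations of $W(\la)$ and is killed by $V_+[u]\T U$ and by $\mso(U)[t]^\tau$.

Let $\chi_k$ be the character of the fundamental module $V_{\om_k}$ of $\msp(V)$, with $\om_0=0$. We use two known facts \cite{CP,N}.
The $\msp(V)$-character of $W(\la)$ is $\chi^\la=\prod\chi_k^{m_k}$. The Chevalley generators $f_i$ satisfy $(f_iu^k)v=0$ for $k\ge m_i$.

\subsection{An upper bound}
The following filtration is in the spirit of \cite{CL,FM1}.
Let $M_j(\la)$ be the quotient of $V[u]^{\T j}\T W(\la)$ by the $\msp(V)[u]$-submodule generated by the tensors
$\xi_1\T\dots\T\xi_j\T v$ with some $\xi_p\in V_+[u]$. The symmetric group $S_j$ acts on it. For any superspace $U$ put
\[
\Phi_\la(U)=\bigoplus_{j\ge0}\bigl(U^{\T j}\T M_j(\la)\bigr)_{S_j}.
\]
This is the Weyl module for the current algebra of $\msp(V)\ltimes(V\T U)$, where $V\T U$ is an abelian ideal.
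Filter $W_\fa(\la)$ by the number of odd elements applied to $\U(\msp(V)[u])v$. The even part of $\fa[t]^\tau$ preserves this filtration,
so the odd elements anticommute on the associated graded space. We get a surjection
\begin{equation}\label{grsurj}
\Phi_\la(U)\to\mathrm{gr}\,W_\fa(\la).
\end{equation}

\begin{lem}\label{pieri}
Let $\partial$ be the derivation of $\bZ[\chi_1,\dots,\chi_n]$ with $\partial\chi_k=\chi_{k-1}$.
Then the $\msp(V)$-character of $M_j(\la)$ is at most $\partial^j\chi^\la$.
\end{lem}
\begin{proof}
The module $M_1(\la)$ is generated by the vectors $g_{i,k}=x_{-i}u^k\T v$. Let $N_i$ be generated by the $g_{p,k}$ with $p\ge i$, and put $N_{n+1}=0$.
For $k\ge m_i$ apply $f_iu^k$ to $g_{i+1,0}$ if $i<n$, or to $x_n\T v=0$ if $i=n$. This gives $g_{i,k}\in N_{i+1}$.
Modulo $N_{i+1}$ and the submodule generated by the $g_{i,k'}$ with $k'>k$, the vector $g_{i,k}$ is killed by the currents of the positive roots and by the Cartan currents of positive degree.
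The module is locally finite over $\msp(V)$. So $M_1(\la)$ is filtered by quotients of the modules $W(\la-\epsilon_i)$, with $m_i$ of them for each $i$.

The module $M_j(\la)$ is a quotient of $V[u]^{\T(j-1)}\T M_1(\la)$. A tensor $\xi_1\T\dots\T\xi_{j-1}\T g_{i,k}$ vanishes in it if some $\xi_p\in V_+[u]$.
Hence $M_j(\la)$ is filtered by quotients of the $M_{j-1}(\la-\epsilon_i)$, again with $m_i$ of them for each $i$.
Since $\la-\epsilon_i=\la-\om_i+\om_{i-1}$, we have $\sum_im_i\chi^{\la-\epsilon_i}=\partial\chi^\la$. The claim follows by induction on $j$.
\end{proof}

\subsection{Fusion construction}

\begin{proof}[Proof of Theorem B]
For any superspace $U$ let $\msp(V)\ltimes(V\T U)$ act on $V\oplus U$ by $(x\T b)x'=\langle x,x'\rangle b$ and $(x\T b)U=0$.
The vector $x_1\wedge\dots\wedge x_k\in\Lambda^k(V\oplus U)$ generates the submodule
\[
L_k(U)=\bigoplus_{j=0}^kV_{\om_{k-j}}\T\Lambda^jU .
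\]
Put $L_\la(U)=\bigotimes_kL_k(U)^{\T m_k}$.

Let $U=\bC^j$ be even. Evaluate the tensor factors at distinct points. The resulting module is cyclic, and its associated graded module is the fusion product \cite{FeLo}.
It is a quotient of $\Phi_\la(U)$, compatibly with $Sp(V)\times GL(U)$. Consider the $GL(U)$-weight $(1,\dots,1)$.
In $\Phi_\la(U)$ its weight space is $M_j(\la)$. In $L_\la(U)$ it has character $\partial^j\chi^\la$, by the Leibniz rule.
By Lemma \ref{pieri} these two weight spaces are isomorphic $S_j$-modules.
So $\Phi_\la$ and $L_\la$ are isomorphic polynomial functors, and they agree on all superspaces.

Now let $U$ be odd of dimension $m$. Then $\dim\Lambda^jU=\binom{m+j-1}{j}$ and $\dim V_{\om_k}=\binom{2n}{k}-\binom{2n}{k-2}$, so $\dim L_k(U)=d_k$.
By \eqref{grsurj} we get $\dim W_\fa(\la)\le\prod d_k^{m_k}$.

For the opposite inequality, let $L_k'\subset\Lambda^k(V\oplus U)$ be the $\fa$-submodule generated by $x_1\wedge\dots\wedge x_k$.
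This vector is killed by $V_+\T U$ and by $\mso(U)$. An odd element of $\fa$ acts by the operator above plus an operator which lowers the degree in $U$.
Taking components of top degree gives $\dim L_k'\ge d_k$. Take $m_k$ copies of each $L_k'$ and evaluate them at nonzero points with distinct $N$-th powers.
By the Vandermonde argument their tensor product is cyclic over $\fa[t]^\tau$. Its associated graded module is a quotient of $W_\fa(\la)$.
\end{proof}

In particular \eqref{grsurj} is an isomorphism. For $m=2$ this links Theorem B with the Koornwinder polynomials.

\begin{cor}
Let $\fa=\osp(2|2n)$ and $\tau=1$, and let the variable $w$ record the $\mso(2)$-weight. Then
\[
\ch W_\fa(\la)(x,w,q^2)=E_{-\la}(x;q,0,a),\qquad a_n=w,\quad a_0=(qw)^{-1},
\]
where $E_{-\la}$ is of type $(C_n^\vee,C_n)$.
\end{cor}
\begin{proof}
Let $\fg=\osp(2|2n)^{(2)}$ with $J=\{0,n\}$. After the contraction the currents of $\mso(2)$ are central in $\fg_{\ge0}$, and they act by zero on the Weyl modules.
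The quotient of $\fg_{\ge0}$ by them is $\msp(V)[u]\ltimes(V[u]\T\bC^{0|2})$. Here $u$ has character $q^2$ and $\bC^{0|2}$ has character $a_n+qa_0$.
By Proposition \ref{classical} and the symmetry between highest and lowest weights, $W_{-\la}=\Phi_\la(\bC^{0|2})$.
Now use Theorem A(2) and \eqref{grsurj}, where $U$ has character $w+w^{-1}$.
\end{proof}

\subsection{Type $\osp(2|2)$}
Let $n=1$, $m=2$ and $\tau=1$. Let $\fa_+$ be the span of the root vectors of positive $\msp(2)$-weight, and put $\fn=\fa_+\oplus t\fa[t]$.
By Theorem B, $\dim W_\fa(k\om)=4^k$. An analogue of Theorem A(3) would filter $W_{-k\om}=W_\fa(k\om)$ by four modules $W_{\pm(k-1)\om}$.
Whatever further relations one imposes on $W_{(k-1)\om}$, its generator is killed by $\fa_+$, as in \eqref{rel1}.

\begin{prop}\label{counter}
Let $k\ge3$. The graded $\fn$-module $W_\fa(k\om)$ has no filtration with four subquotients, each of which is either a shift of $W_\fa((k-1)\om)$
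or is generated by a homogeneous vector killed by $\fa_+$.
\end{prop}
\begin{proof}
For $k\ge1$ the degree zero part of $W_\fa(k\om)$ is the largest finite-dimensional quotient of a Verma module of $\fa$.
Over $\msp(2)$ this Verma module is induced from a module with weights $k$, $k-1$, $k-1$, $k-2$.
By \eqref{euler} and right exactness the quotient has dimension $(k+1)+2k+(k-1)=4k$.

A subquotient contributes to degree zero either nothing or its lowest degree component, which has dimension $4(k-1)$ or $1$.
So a filtration would give $4k=4(k-1)s+s'$ with $s,s'\ge0$ and $s+s'\le4$. This is impossible for $k\ge3$.
\end{proof}

\end{document}
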